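\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claimA*}{Claim A}
\newtheorem*{claimB*}{Claim B}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
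\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative compact transformation groups]{\boldmath The $C^*$-algebras of noncommutative compact transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Archbold and an Huef expressed the upper multiplicities of the irreducible representations of $C_0(X)\rtimes G$, for $G$ compact, as maximal branching multiplicities. We extend their theorem to every action of a compact quantum group on a separable $C^*$-algebra, with stability subgroups replaced by certain semisimple categories. We compare the upper multiplicities of the crossed product with those of the fixed-point algebra, with sharp constants, and deduce that one algebra has bounded trace exactly when the other does. We then evaluate the multiplicities in terms of ordinary subgroups when $C_0(X)$ is replaced by the twisted convolution algebra of a vector bundle over $X$. Under the orbit-type hypotheses of Archbold and an Huef, each upper multiplicity is either infinite or given by their formula for an associated commutative transformation group, and a local commutativity condition decides which. This determines the upper multiplicity of every irreducible representation of the semidirect product of a simply connected two-step nilpotent Lie group by a compact group.
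\end{abstract}

\maketitle

\section{Introduction}

The upper multiplicity $M_U(\rho)$ of an irreducible representation $\rho$ of a $C^*$-algebra counts how many orthogonal, equivalent pure states can simultaneously approach a pure state associated with $\rho$. These numbers detect two familiar classes of algebras. They are all equal to $1$ precisely for Fell algebras \cite[Theorem~4.6]{A}, and they are all finite precisely for algebras with bounded trace \cite[Theorem~2.6]{ASS}.

Consider a second-countable transformation group $(G,X)$ with $G$ compact, a point $z\in X$ with stability subgroup $S_z$, and $V\in\hat S_z$. Assuming that there is a principal stability subgroup, or that $X$ is locally of finite orbit type, Archbold and an Huef \cite[Theorem~4.1]{AaH} found a closed subgroup $H\subset S_z$ such that
\begin{equation}\label{eq-AaH}
M_U\big(\Ind_{S_z}^G(\pi_z\rtimes V)\big)=\max_{R\in\hat H}\,[V|_H:R]\leq\dim V.
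\end{equation}
In the first case their $H$ is conjugate to the principal stability subgroup.

Less is known for an action on a noncommutative algebra $A$. The crossed product $A\rtimes G$ is liminal, or postliminal, exactly when the fixed-point algebra $A^G$ is. This is due to Gootman and Lazar \cite{GL} for compact groups and to Dumitru and Peligrad \cite{DP} for compact quantum groups. The spectrum is studied in \cite{EW} when $A$ has continuous trace, and multiplicities are estimated in \cite{AaH-free} when the action on $\hat A$ is free.

Our aim is to find what becomes of \eqref{eq-AaH} for noncommutative $A$. There are three obstacles. First, there may be no useful stability subgroups, as when $A$ is not of Type~I or $G$ is a quantum group. Secondly, $A$ may have infinite multiplicities at places where $A\rtimes G$ has finite ones, and the trace formulae of \cite{AaH} are not available there. Thirdly, even when the action on $\hat A$ has a principal stability subgroup, substituting it into \eqref{eq-AaH} can give the wrong answer (Example~\ref{ex-free}).

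Our first main result, Theorem~\ref{thm-general}, applies to any action of a compact quantum group $G$ on a separable $C^*$-algebra $A$. To a pure state $\phi$ of $A^G$ we attach a semisimple category $\sS_\phi$, which in the classical case is the representation category of a stability subgroup. Each irreducible representation of $A\rtimes G$ has the form $\Ind(\phi,V)$ for an irreducible object $V$ of some $\sS_\phi$, and
\[
M_U\big(\Ind(\phi,V)\big)=\sup_{\sH}\ \sup_{R\in\hat\sH}\,[V|_{\sH}:R],
\]
where $\sH$ runs through a family of limit categories depending only on $\phi$. If $A^G$ is central, for instance if $A$ is commutative, then the supremum is finite and is attained at a limit of stability categories. Formula \eqref{eq-AaH} is a special case, with no condition on orbit types (Corollary~\ref{cor-classical}).

The same theorem compares $\Ind(\phi,V)$ with the GNS representation $\sigma_\phi$ of $A^G$. If $V$ occurs $k\geq 1$ times in a representation of $G$ of quantum dimension $d$, then
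\[
\frac{k}{d^2}\,M_U(\sigma_\phi)\leq M_U\big(\Ind(\phi,V)\big)\leq\frac{d^2}{k}\,M_U(\sigma_\phi).
\]
Both bounds are attained by finite groups, for every integer $d$. In particular, $A\rtimes G$ has bounded trace if and only if $A^G$ does.

Limit categories can be hard to identify when $A^G$ is not central. Our second main result, Theorem~\ref{thm-main}, gives an answer in terms of ordinary subgroups for a class of algebras in which the second and third obstacles both occur. Let $E$ be a real $G$-vector bundle over $X$ with an invariant field $\omega$ of alternating forms, whose rank may vary, and let $A=C^*(E,\omega)$ be its twisted convolution algebra. An irreducible representation $\rho(\ell,V)$ of $A\rtimes G$ is given by a vector $\ell$ in the radical of some $\omega_z$ and by $V\in\hat S_\ell$. The radical extends to a subbundle $E^0$ near $z$. Under either hypothesis of \cite[Theorem~4.1]{AaH} we prove that
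\[
M_U\big(\rho(\ell,V)\big)=\max_{R\in\hat H}\,[V|_H:R]\qquad\text{or}\qquad M_U\big(\rho(\ell,V)\big)=\infty,
\]
according as the invariants in the Weyl algebras of the nearby fibres of $E^0$ do or do not commute. Here $H$ is a limit of stability subgroups of points of the \emph{space} $E^0$, although these points need not correspond to representations of $A$. The case $E=0$ is \eqref{eq-AaH}. For $E\neq0$ the orbit-type hypothesis cannot be omitted (Example~\ref{ex-hyp}).

In \S\ref{sec-nil} we apply this to $N\rtimes G$, where $N$ is a simply connected two-step nilpotent Lie group. We obtain the upper multiplicity at every point of the dual. The algebras $C^*(N)$ themselves are described in \cite{GuL}, and upper multiplicities for nilpotent groups are studied in \cite{AKLSS}.

We have borrowed several ideas. The categorical description of quantum group actions comes from \cite{DY,N}. Lemma~\ref{lem-index} is a finite-index argument in the style of \cite{PP}, and is closely related to Boca's theorem \cite{Boca}. For central $A^G$ our limits are akin to Li's limits of ergodic actions \cite{Li}. The reduction to a constant stability subgroup is taken from \cite{AaH}. That multiplicities in a module over a multiplicity-free algebra are governed by a generic stabiliser is the theme of the stability theorems of Sat\=o and Kitagawa (see \cite{Kit}). Proposition~\ref{prop-comm} may be regarded as a version of this principle localised at an arbitrary point. Its proof uses an extension of Etingof's theorem on deformations satisfying a polynomial identity \cite{Et}.

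\section{Preliminaries}\label{sec-prelim}

All spaces and groups are second countable, and all $C^*$-algebras carrying an action are separable. The multiplicity of an irreducible representation $\rho$ in a representation $\tau$ is written $[\tau:\rho]$, and we do not distinguish between infinite cardinals. A representation and its normal extension to the bidual have the same name.

\subsection{Upper multiplicity}
Let $\rho$ be an irreducible representation of a separable $C^*$-algebra $C$, and $\psi$ an associated pure state. By the definition in \cite{A}, $M_U(\rho)\geq m$ means the following: for each weak$^*$ neighbourhood of $\psi$, some irreducible representation has $m$ orthonormal vectors whose vector states lie in that neighbourhood. Upper multiplicity is unchanged by passing to an ideal on which $\rho$ is non-zero \cite[Lemma~2.7]{ASS} and by Morita equivalence \cite[Corollary~13]{aHRW}.

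Fix a free ultrafilter $\cU$ on $\NN$; ``almost all $n$'' refers to $\cU$. For a sequence $(\tau_n)$ of representations of $C$, let $\tau_\cU$ be the non-degenerate part of the representation on the ultraproduct of their Hilbert spaces. If $p\in C^{**}$ is the support of $\psi$, then the unit vectors with state $\psi$ in a representation $\tau$ are those in the range of $\tau(p)$, and $[\tau:\rho]=\rank\tau(p)$.

\begin{lemma}\label{lem-ultra}
\begin{enumerate}
\item $M_U(\rho)=\sup\,[\tau_\cU:\rho]$, the supremum being over all sequences $(\tau_n)$ in $\hat C$.
\item Let $\Phi:C\to C'$ be a homomorphism, $O$ a dense subset of $\hat{C'}$ and $m\in\NN$. If $[\tau_\cU\circ\Phi:\rho]\geq m$ for some sequence in $\hat{C'}$, then there is a sequence in $O$ which, together with all its subsequences, has the same property.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite orthonormal family in an ultraproduct is represented by families which are orthonormal for almost all $n$. Since the unit ball of $C^*$ is weak$^*$ metrisable, this gives (1).

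For (2) it is then enough to approximate the states of orthonormal vectors $\eta_1,\dots,\eta_m$ of any $\tau\in\hat{C'}$ by those of orthonormal vectors of a member of $O$. Kadison's transitivity theorem gives $c_i\in C'$ with $\tau(c_i)\eta_1=\eta_i$. The state of $\eta_1$ is a limit of states of unit vectors $\zeta$ in representations $\sigma\in O$ \cite[\S3.4]{Dix}. The vectors $\sigma(c_i)\zeta$ are asymptotically orthonormal and their functionals converge to the states of the $\eta_i$. Now apply the Gram--Schmidt process.
\end{proof}

\subsection{Corners of the crossed product}
Let $\alpha:A\to A\otimes C(G)$ be an action of a compact quantum group; our reference is \cite{DC}. The letters $u,v,w$ denote finite-dimensional unitary representations of $G$. We write $\cH_u$ for the space of $u$ and $d_u$ for its quantum dimension, which is $\dim u$ when $G$ is a group. Put
\[
A(u,v)=\{T\in\Hom(\cH_u,\cH_v)\otimes A:(\id\otimes\alpha)(T)=v_{13}^*T_{12}u_{13}\}
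\]
and $A(u)=A(u,u)$. These spaces form a $C^*$-category which is stable under composition with intertwiners and under $T\mapsto1_w\otimes T$.

The fixed-point algebra is $B:=A^G=A(1)$. It contains an approximate identity for $A$ \cite[Lemma~1.2]{N}, and we embed it in $A(u)$ by $b\mapsto1_u\otimes b$. We identify $A(u,v)^{**}$ with the weak$^*$ closure of $A(u,v)$ in $\Hom(\cH_u,\cH_v)\otimes A^{**}$. If $A'=\End(\cH_u)\otimes A$ carries the action $T\mapsto u_{13}(\id\otimes\alpha)(T)u_{13}^*$, then
\begin{equation}\label{eq-shift}
A'(w)=A(w\otimes u).
\end{equation}

Let $\rho=\pi\rtimes U$ be a representation of $A\rtimes G$. Then $\id\otimes\pi$ restricts to a representation $\rho_u$ of $A(u)$ on the invariant vectors of $u\otimes U$. In this way $A(u)$ is identified with a corner of $\End(\cH_u)\otimes(A\rtimes G)$. This is the usual realisation of a fixed-point algebra as a corner \cite{R,DC}, applied to $A'$. If $\rho$ is irreducible then $\rho_u\neq0$ for some $u$. For every such $u$, the representation $\rho_u$ is irreducible, it determines $\rho$, and
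\[
M_U(\rho_u)=M_U(\rho).
\]
Every irreducible representation of $A(u)$ arises in this way.

Suppose that $G$ is a group and that $A$ is the section algebra of an equivariant continuous field $(A_x)$ over a $G$-space $X$. Then evaluation at $x$ maps $A(u)$ onto $A_x(u|_{S_x})$: extend a given element equivariantly over the orbit, extend further over $X$, and average. Every irreducible representation of $A(u)$ factors through one of these maps.

\subsection{Weyl algebras}
Let $W$ be a Euclidean space, identified with its dual, and let $\omega$ be an alternating form on $W$, with operator norm $|\omega|$. We write $C^*(W,\omega)$ for the twisted group $C^*$-algebra whose representations are given by self-adjoint operators $\hat v$, $v\in W$, satisfying the Weyl form of $[\hat v,\hat w]=i\omega(v,w)$. It is liminal by the Stone--von Neumann theorem, and $C^*(W,0)=C_0(W)$. As $\omega$ varies these algebras form a continuous field \cite{Rie}, whose section algebra is the $C^*$-algebra of the free two-step nilpotent Lie group on $W$.

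The \emph{Weyl algebra} of $(W,\omega)$ is the space $\cP$ of complex polynomials on $W$ with the Moyal product $*_\omega$, which corresponds to symmetric ordering of the $\hat v$. Let $\Delta\in\cP$ be $\xi\mapsto|\xi|^2$. In an irreducible representation $\Delta$ acts as a harmonic oscillator plus a constant, and $\cP$ acts on the span of its eigenvectors.

\begin{lemma}\label{lem-weyl}
Let $f\in\cP$ have degree at most $j$.
\begin{enumerate}
\item $f$ maps the spectral subspace of $\Delta$ for $[a,b]$ into that for $[a-2j|\omega|,b+2j|\omega|]$.
\item For $s\geq0$ we have $\|(1+\Delta)^sf\eta\|\leq c\|(1+\Delta)^{s+j/2}\eta\|$. Here $c$ depends only on $j$, $s$ and bounds for $|\omega|$ and the coefficients of $f$.
\item For $\chi\in C_c[0,\infty)$, $f\chi(\Delta)$ is a continuous section of the field, whose value at $\omega=0$ is the function $f(\xi)\chi(|\xi|^2)$. These sections span a dense subspace of each fibre.
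\end{enumerate}
\end{lemma}

\begin{proof}
On linear polynomials $[\Delta,\cdot\,]$ is self-adjoint, of norm $2|\omega|$. An eigenvector with eigenvalue $\nu$ shifts the eigenvalues of $\Delta$ by $\nu$. Together with $\|\hat v\eta\|\leq|v|\,\|\Delta^{1/2}\eta\|$, this gives (1) and (2) for $j=1$, and the general case follows by induction.

The heat kernel of the sub-Laplacian on the free two-step group is a Schwartz function \cite[Chapter~1]{FS}. Hence $fe^{-\Delta}$ is a continuous section, and by functional calculus so is $f\chi(\Delta)$. By (1), $\|\hat v^k\chi(\Delta)\|\leq c^{k+1}\sqrt{k!}$, so the exponential series for $e^{i\hat v}\chi(\Delta)$ converges in norm, locally uniformly in $v$. Integrating over $v$, and letting $\chi(\Delta)$ run through an approximate identity, we obtain the density.
\end{proof}

\section{Stability categories}\label{sec-cat}

In this section $G$ is a compact quantum group acting on $A$, and $B=A^G$. A projection in a bidual has \emph{rank} $k$ if it is a sum of $k$ minimal projections.

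\begin{lemma}\label{lem-index}
\begin{enumerate}
\item If $q\in B^{**}$ has rank $k$, then $1_u\otimes q$ has rank at most $kd_u^2$ in $A(u)^{**}$.
\item The restriction to $B$ of an irreducible representation $\tau$ of $A(u)$ is a direct sum of at most $d_u^2$ irreducible representations.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=d_u$. There are intertwiners $r:1\to\bar u\otimes u$ and $\bar r:1\to u\otimes\bar u$ with $\|r\|^2=\|\bar r\|^2=d$ and $(\bar r^*\otimes1_u)(1_u\otimes r)=1_u$. The formula $\mathbb E(T)=d^{-1}r^*(1_{\bar u}\otimes T)r$ defines a conditional expectation of $A(u)$ onto $B$, and likewise for the biduals. We have
\begin{equation}\label{eq-zigzag}
T=(\bar r^*\otimes1_u)\big(1_u\otimes(1_{\bar u}\otimes T)r\big).
\end{equation}
Applying this to a row $(T_1,\dots,T_l)$ gives the matrix inequality
\begin{equation}\label{eq-PP}
\big(T_i^*T_j\big)_{i,j}\leq d^2\big(\mathbb E(T_i^*T_j)\big)_{i,j}.
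\end{equation}

For (1) we may take $q$ minimal. On $qA(u)^{**}q$ we then have $\mathbb E=\psi(\cdot)q$ for a state $\psi$, and $\psi(p)\geq d^{-2}$ for every non-zero projection $p$ by \eqref{eq-PP}. So an orthogonal family of such projections has at most $d^2$ members.

For (2), form the Hilbert space $A(u)\otimes_B\cH_\tau$ using $\mathbb E$. By \eqref{eq-PP}, the intertwiner $\mu:T\otimes\eta\mapsto\tau(T)\eta$ has norm at most $d$. Suppose that $\cH_\tau$ is the orthogonal sum of non-zero $B$-invariant subspaces $\cH_1,\dots,\cH_l$, and let $\mu_i$ be the restriction of $\mu$ to $A(u)\otimes_B\cH_i$. By Schur's lemma $\mu_i\mu_i^*$ is a scalar. It is at least $1$, since $\mu_i$ is isometric on $B\otimes_B\cH_i$. Thus $l\leq\sum_i\mu_i\mu_i^*=\mu\mu^*\leq d^2$.
\end{proof}

Consider a $C^*$-category $\sH$ whose objects are the finite-dimensional representations of $G$ and whose morphism spaces $\sH(u,v)$ are finite dimensional. We write $\hat\sH$ for the set of equivalence classes of minimal projections in the algebras $\sH(u)=\sH(u,u)$. For $R\in\hat\sH$ and positive $T\in\sH(u)$, let $\rank_RT$ be the number of projections of class $R$ in a decomposition of the support of $T$. Put $[u:R]=\rank_R1_u$.

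For a projection $q\in B^{**}$ of finite rank, Lemma~\ref{lem-index}(1) shows that
\[
\sS_q(u,v):=qA(u,v)^{**}q=qA(u,v)q
\]
is such a category. When $q$ is the support of a pure state $\phi$ of $B$, we write $\sS_\phi$ and call it the \emph{stability category} at $\phi$.

A minimal projection $p\in\sS_\phi(u)$ is minimal in $A(u)^{**}$. So there is a unique $\rho\in(A\rtimes G)^\wedge$ with $\rho_u(p)\neq0$. It depends only on the class $V\in\hat\sS_\phi$ of $p$, and we denote it by $\Ind(\phi,V)$. By Lemma~\ref{lem-index}(2), every irreducible representation of $A\rtimes G$ is of this form. For the GNS representation $\sigma_\phi$ of $B$ we have
\[
[\rho_u|_B:\sigma_\phi]=\rank\rho_u(q)=[u:V].
\]

Fix $\phi$, with support $q$. Let $(q_n)$ be a sequence of non-zero projections of bounded rank in $B^{**}$ such that
\begin{equation}\label{eq-conc}
\lim_{\cU}\|q_nbq_n-\phi(b)q_n\|=0\qquad(b\in B).
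\end{equation}
The ultraproduct $\sH(u,v)=\prod_\cU\sS_{q_n}(u,v)$ will be called a \emph{limit category} at $\phi$. Its morphism spaces are finite dimensional by Lemma~\ref{lem-index}(1).

\begin{lemma}\label{lem-theta}
The formula $\theta(qTq)=(q_nTq_n)_n$ defines completely positive maps $\theta:\sS_\phi(u)\to\sH(u)$. If $\tau_n$ are non-degenerate representations of $A(u)$ and $Q=(\tau_n(q_n))_n$, then $\sH(u)$ acts on the range of $Q$, and $\theta(T)$ acts as $Q\tau_\cU(T)Q$ for $T\in\sS_\phi(u)$.
\end{lemma}

\begin{proof}
By \eqref{eq-conc}, every unit vector in the range of $Q$ induces the state $\phi$ on $B$. Hence $Q\leq\tau_\cU(q)$, and $(\tau_n(q_nTq_n))_n=Q\tau_\cU(qTq)Q$ for $T\in A(u)$. Taking each $\tau_n$ to be the universal representation shows that $\theta$ is well defined and completely positive.
\end{proof}

For $V\in\hat\sS_\phi$ and $R\in\hat\sH$ we define the \emph{branching multiplicity}
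\[
[V|_\sH:R]=\sup\{\rank_R\theta(p):p\text{ is a minimal projection of class }V\}.
\]
If $B$ is central in $A$ then $\theta$ is a $*$-functor. In that case every $p$ gives the same value, namely the multiplicity of $R$ in the object $\theta(V)$.

\begin{thm}\label{thm-general}
Let a compact quantum group $G$ act on a separable $C^*$-algebra $A$. Let $\phi$ be a pure state of $B=A^G$, let $V\in\hat\sS_\phi$, and put $\rho=\Ind(\phi,V)$.
\begin{enumerate}
\item With $\sH$ running through the limit categories at $\phi$,
\[
M_U(\rho)=\sup_\sH\ \sup_{R\in\hat\sH}\,[V|_\sH:R].
\]
\item Whenever $[u:V]\geq1$,
\[
\frac{[u:V]}{d_u^2}\,M_U(\sigma_\phi)\leq M_U(\rho)\leq\frac{d_u^2}{[u:V]}\,M_U(\sigma_\phi).
\]
\item Suppose that $B=C_0(Y)$ is central in $A$, and let $Y_0$ be dense in $Y$. Then there is a sequence $y_n\to\phi$ in $Y_0$ such that $\sH=\prod_\cU\sS_{y_n}$ satisfies
\[
M_U(\rho)=\max_{R\in\hat\sH}\,[V|_\sH:R]<\infty.
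\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $p\in\sS_\phi(u)$ be any minimal projection of class $V$. By Lemma~\ref{lem-ultra}, $M_U(\rho)$ is the supremum of $\rank\tau_\cU(p)$ over sequences $(\tau_n)$ in $A(u)^\wedge$.

(1) Let $\sH$ be defined by $(q_n)$. For almost all $n$ the algebras $\sS_{q_n}(u)$ are mutually isomorphic, and their irreducible representations are the non-zero compressions of irreducible representations of $A(u)$. So the irreducible representations of $\sH(u)$ are exactly the non-zero representations obtained in Lemma~\ref{lem-theta} from irreducible $\tau_n$. If such a representation corresponds to $R\in\hat\sH$, then
\begin{equation}\label{eq-rank}
\rank_R\theta(p)=\rank Q\tau_\cU(p)Q\leq M_U(\rho).
\end{equation}

Conversely, let $(\tau_n)$ be a sequence in $A(u)^\wedge$ with $m\geq1$ orthonormal vectors in the range of $\tau_\cU(p)$. By Lemma~\ref{lem-index}(2), for almost all $n$ we have
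\[
\tau_n|_B=\bigoplus_{j=1}^l\sigma^j_n\otimes1_{k_j},
\]
where $l$ and the $k_j$ are independent of $n$, and $\sigma_n^1,\dots,\sigma_n^l$ are inequivalent irreducible representations. Since $p\leq1_u\otimes q$, the $m$ vectors lie in $\bigoplus_jF^j\otimes\C^{k_j}$ for some finite-dimensional subspaces $F^j$ of the ranges of the $\sigma^j_\cU(q)$.

Write $F^j$ as the ultraproduct of subspaces $F_n^j$ of the same dimension. Because the $\sigma_n^j$ are inequivalent, $\bigoplus_j\sigma^j_n(B)''$ is a direct summand of $B^{**}$. Let $q_n$ be the projection in this summand with range $\bigoplus_jF_n^j$. The relation $qbq=\phi(b)q$ gives \eqref{eq-conc}. The range of $Q$ contains the $m$ vectors, so the equality in \eqref{eq-rank} provides $R$ with $\rank_R\theta(p)\geq m$.

(2) By Lemma~\ref{lem-index}(2), each $\tau_\cU|_B$ is a direct sum of at most $d_u^2$ ultraproducts of irreducible representations of $B$. Therefore
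\[
[\tau_\cU:\rho_u]\,[\rho_u|_B:\sigma_\phi]\leq[\tau_\cU|_B:\sigma_\phi]\leq d_u^2M_U(\sigma_\phi),
\]
which gives the second inequality.

For the first, let $\rho'\in(A\rtimes G)^\wedge$ satisfy $\rho'_1=\sigma_\phi$. By \eqref{eq-zigzag}, the map $T\mapsto(1_{\bar u}\otimes T)r$ is an injection
\[
pA(u)^{**}q\longrightarrow(1_{\bar u}\otimes p)A(1,\bar u\otimes u)^{**}q.
\]
The left side has dimension $[u:V]$. The right side has dimension $\rank\rho'_{\bar u\otimes u}(1_{\bar u}\otimes p)$, which is the multiplicity of $\rho_u$ in the restriction of $\rho'_{\bar u\otimes u}$ to $A(u)$. By \eqref{eq-shift}, the preceding argument applies to the inclusion $A(u)\subset A(\bar u\otimes u)$. It yields $[u:V]M_U(\rho')\leq d_u^2M_U(\rho)$, and $M_U(\rho')=M_U(\sigma_\phi)$.

(3) Here $M_U(\sigma_\phi)=1$, so $m:=M_U(\rho)$ is finite by (2). Each irreducible representation of $A(u)$ restricts to a multiple of a character $y\in Y$. Those with $y\in Y_0$ are dense: if they all annihilate $T$, then $\mathbb E(T^*T)$ vanishes on $Y_0$, and so $T=0$ by \eqref{eq-PP}. Lemma~\ref{lem-ultra}(2) gives $\tau_n$ over points $y_n\in Y_0$ with $\rank\tau_\cU(p)=m$ for every subsequence. This forces $y_n\to\phi$. Take $q_n$ to be the support of $y_n$. Then $Q=1$, and \eqref{eq-rank} gives $R$ with $[V|_\sH:R]=m$.
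\end{proof}

The criteria quoted at the start of the introduction now give the following.

\begin{cor}\label{cor-bt}
Let a compact quantum group $G$ act on a separable $C^*$-algebra $A$.
\begin{enumerate}
\item $A\rtimes G$ has bounded trace if and only if $A^G$ has bounded trace.
\item $A\rtimes G$ is a Fell algebra if and only if all the branching multiplicities $[V|_\sH:R]$ are at most $1$.
\end{enumerate}
\end{cor}

We next identify the categories in the classical case. Limits of closed subgroups are taken in the Fell topology.

\begin{cor}\label{cor-classical}
Let a compact group $G$ act on a locally compact space $X$, and let $X_0$ be a dense invariant subset. For $z\in X$ and $V\in\hat S_z$,
\[
M_U\big(\Ind_{S_z}^G(\pi_z\rtimes V)\big)=\max_H\ \max_{R\in\hat H}\,[V|_H:R],
\]
where $H$ runs through the limits of sequences $(S_{x_n})$ with $x_n\in X_0$ and $x_n\to z$.
\end{cor}

\begin{proof}
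For $A=C_0(X)$, the space $A(u,v)$ consists of the equivariant $C_0$-functions $X\to\Hom(\cH_u,\cH_v)$. Evaluation at $x$ identifies $\sS_{G\cdot x}(u,v)$ with $\Hom_{S_x}(\cH_u,\cH_v)$. By Frobenius reciprocity, the representation in the statement corresponds to the minimal projections with range equivalent to $\bar V$.

Orbits converging to $G\cdot z$ have representatives $x_n\to z$. Let $H=\lim_\cU S_{x_n}$, which is contained in $S_z$ and is the limit of a subsequence. Normalised Haar measure depends continuously on the subgroup \cite[Lemma~H.8]{W}. Hence the averaging projections onto $\Hom_{S_{x_n}}(\cH_u,\cH_v)$ converge along $\cU$ to the one onto $\Hom_H(\cH_u,\cH_v)$. Thus $\sH(u,v)=\Hom_H(\cH_u,\cH_v)$, and $\theta$ is the inclusion. The branching multiplicities are therefore the usual ones, and their maximum is the same for $V$ and $\bar V$. Apply parts (1) and (3) of Theorem~\ref{thm-general}.
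\end{proof}

If there is a principal stability subgroup, take $X_0$ to be the set of points of that orbit type. Every $H$ is then conjugate to it, and we recover the last assertion of \cite[Theorem~4.1]{AaH} as well.

\begin{example}\label{ex-sharp}
Let $G$ be the Heisenberg group over $\mathbb Z/d$ and $u$ its $d$-dimensional Schr\"odinger representation. Then $v=\bar u\otimes u$ is a sum of $d^2$ distinct characters, and $u\otimes v\simeq d^2u$. Let $G$ act by conjugation on
\[
A=\{f\in C([0,1],\End\cH_v):f(0)\in\C1\}.
\]
The algebra $B$ is commutative, whereas
\[
A(u)\cong\{f\in C([0,1],M_{d^2}(\C)):f(0)\in\C1\}.
\]
Let $\phi$ be evaluation at $0$ and $V=u$. Then $M_U(\sigma_\phi)=1$ and $M_U(\Ind(\phi,V))=d^2$. So the second inequality of Theorem~\ref{thm-general}(2) is an equality, and the bound $\dim V$ of \eqref{eq-AaH} fails. Passing to $A'$ and $\bar u$ interchanges the roles of the two representations and gives equality in the first inequality.
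\end{example}

\begin{example}
For $n\geq5$, the quantum permutation group $G=S_n^+$ acts on the star with $n$ edges \cite{Hu}, that is, on
\[
A=\{f\in C([0,1],\C^n):f(0)\in\C1\}.
\]
Here $B=C[0,1]$, the category $\sS_0$ is the representation category of $G$, and $\sS_y$ is independent of $y>0$. The irreducible representations $u_0,u_1,\dots$ of $G$ have the fusion rules of $\SO(3)$, and $\C^n\simeq u_0\oplus u_1$ \cite{Ban}. For $y>0$ the algebra $\sS_y(u_k)$ has the same dimension as $\Hom_G(u_k,u_k\otimes\C^n)$. This is at most $2$, so the algebra is commutative. All branching multiplicities are thus at most $1$, and $A\rtimes G$ is a Fell algebra.

On the other hand, the fusion rules show that the restriction of $u_2$ to the quantum subgroup $S_{n-1}^+$ fixing an edge has a constituent of multiplicity $2$. So stability categories cannot be replaced by stability quantum subgroups.
\end{example}

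\section{Main results}\label{sec-main}

From now on $G$ is a compact group acting on a locally compact space $X$. Let $E$ be a real $G$-vector bundle of finite rank over $X$, with an invariant Euclidean metric and a continuous invariant field $\omega=(\omega_x)$ of alternating forms. Let $A=C^*(E,\omega)$ be the section algebra of the continuous field with fibres $C^*(E_x,\omega_x)$. For $\xi\in E_x$ we write $S_\xi\subset S_x$ for its stability subgroup.

Let $z\in X$, $\ell\in\rad\omega_z$ and $V\in\hat S_\ell$. The polar decomposition of $\omega_z$ gives a complex structure on $(\rad\omega_z)^\perp$. Its Fock space $\cF_z$ carries the irreducible representation $\pi_\ell$ of $C^*(E_z,\omega_z)$ in which the radical acts by the character $\ell$. The natural action $\Gamma$ of $S_\ell$ on $\cF_z$ is covariant for $\pi_\ell$. By the Mackey machine, the representations
\[
\rho(\ell,V)=\Ind_{S_\ell}^G\big((\pi_\ell\otimes1)\rtimes(\Gamma\otimes V)\big)
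\]
are irreducible and exhaust $(A\rtimes G)^\wedge$.

Regard each $\omega_x$ as a skew-symmetric operator, and choose $\epsilon>0$ below the non-zero singular values of $\omega_z$. On an invariant open neighbourhood $U$ of $z$, the spectral subspaces for the singular values less than $\epsilon$ form a $G$-subbundle $E^0$ with $E^0_z=\rad\omega_z$.

\begin{thm}\label{thm-main}
Let $z\in X$, $\ell\in\rad\omega_z$ and $V\in\hat S_\ell$. Suppose that $X$ has a dense invariant subset $X_0$ which has only finitely many orbit types in some neighbourhood of $z$. Consider the condition
\begin{itemize}
\item[(C)] for all $x\in X_0$ sufficiently near $z$, the $S_x$-invariant elements of the Weyl algebra of $(E^0_x,\omega_x)$ commute.
\end{itemize}
If \textup{(C)} fails, then $M_U(\rho(\ell,V))=\infty$. If \textup{(C)} holds, then
\begin{equation}\label{eq-main}
M_U\big(\rho(\ell,V)\big)=\max_H\ \max_{R\in\hat H}\,[V|_H:R]\leq\dim V,
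\end{equation}
where $H$ runs through the limits of sequences $(S_{\xi_n})$ with $\xi_n\in E^0|_{X_0}$ and $\xi_n\to\ell$.
\end{thm}

A set $X_0$ of this kind exists in both situations of \cite[Theorem~4.1]{AaH}. By Corollary~\ref{cor-classical}, the value in \eqref{eq-main} is the upper multiplicity of the representation of $C_0(E^0)\rtimes G$ given by the same pair $(\ell,V)$.

The proof needs one algebraic lemma and two propositions about a local model. Let $s_{2m}$ be the standard polynomial of degree $2m$. A central simple algebra satisfies $s_{2m}=0$ exactly when its degree is at most $m$. By Kaplansky's theorem, a division ring satisfying a standard identity is finite dimensional over its centre. Both facts are in \cite[Chapter~13]{MR}. When $\Lambda/t\Lambda$ is a field, the next lemma is \cite[Theorem~2.1(i)]{Et}, and the dimension count in its proof follows Etingof's.

\begin{lemma}\label{lem-PI}
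Let $\Lambda$ be a $t$-adically complete, torsion-free $\C[[t]]$-algebra which satisfies some standard identity. If $\Lambda/t\Lambda$ is semisimple Artinian and satisfies $s_{2m}=0$, then $\Lambda$ satisfies $s_{2m}=0$.
\end{lemma}

\begin{proof}
Idempotents and matrix units lift from $\Lambda/t\Lambda$. A lift $e$ of a central idempotent is central, because $e\Lambda(1-e)$ and $(1-e)\Lambda e$ are direct summands with zero reduction. So $\Lambda$ is a finite product of algebras $M_k(Q)$ in which $\bar Q=Q/tQ$ is a division ring. Then $Q[t^{-1}]$ is a division ring, and it suffices to show that it has the same degree as $\bar Q$.

Let $Z$ be the centre of $Q$, and let $\bar Z=Z/tZ$, a central subfield of $\bar Q$. Lifts of $\bar Z$-independent elements are $Z$-independent, so $[\bar Q:\bar Z]$ is finite by Kaplansky's theorem. By completeness, $Q$ is free over $Z$ of this rank. It remains to see that $\bar Z$ is the whole centre of $\bar Q$.

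Let $\bar a$ be central in $\bar Q$, and lift its minimal polynomial over $\bar Z$ to a monic polynomial $P$ over $Z$. Since the characteristic is zero, $\bar P'(\bar a)\neq0$. Newton's iteration, whose terms commute with one another, gives a lift $a$ with $P(a)=0$. Suppose that $[a,x]=t^jy$ with $\bar y\neq0$. Then the reduction of $t^{-j}[P(a),x]$ is $\bar P'(\bar a)\bar y\neq0$, which is absurd. Thus $a\in Z$.
\end{proof}

The local model is as follows. A compact group $L$ acts orthogonally on $W$, and $\omega_n\to0$ are $L$-invariant alternating forms, with Moyal products $*_n$. Let $D$ be the section algebra of the field over $\NN\cup\{\infty\}$ with fibres $D_n=C^*(W,\omega_n)$ and $D_\infty=C_0(W)$. For a fixed representation $u$ of $L$, put
\[
\cI=\cP^L,\qquad\cR=(\End\cH_u\otimes\cP)^L.
\]
For the pointwise product, $\cI$ is a finitely generated algebra and $\cR$ is a finitely generated $\cI$-module. By induction on degree, homogeneous generators of either algebra also generate it for every invariant Moyal product.

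By Lemma~\ref{lem-weyl}(3) and averaging, the elements $T\chi(\Delta)$ with $T\in\cR$ span a dense subspace of $D_n(u)$. This algebra is liminal. So in each of its irreducible representations $\Delta$ has compact resolvent, and $(\cR,*_n)$ acts on the span of the eigenvectors.

For $\xi\in W$ and a unital representation $\kappa$ of $\End_{L_\xi}(\cH_u)$, let $\kappa^\xi$ be the representation $T\mapsto\kappa(T_\infty(\xi))$ of $D(u)$.

\begin{prop}\label{prop-comm}
Suppose that $(\cI,*_n)$ is commutative for every $n$. Let $\tau_n\in D_n(u)^\wedge$, regarded as representations of $D(u)$, and suppose that $\tau_\cU\neq0$. Then $\tau_\cU\simeq\kappa^\xi$ for some $\xi$ and $\kappa$. Moreover, let $H$ be a principal stability subgroup for the action of $L_\xi$ on the normal space $W'$ to $L\cdot\xi$ at $\xi$. Then every non-zero projection $p\in\End_{L_\xi}(\cH_u)$ satisfies
\[
\rank\kappa(p)\leq m:=\max_{R\in\hat H}\,[(p\cH_u)|_H:R].
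\]
\end{prop}

\begin{proof}
We may replace $L$ by its image in $\mathrm O(W)\times\mathrm U(\cH_u)$, which is a Lie group.

\emph{Step 1: convergence of matrices.} Since $\Delta\in\cI$, the algebra $D_n^L$ is commutative. By Lemma~\ref{lem-index}(2) we may assume that all $\tau_n$ act on one space $\C^k$. Each $\chi(\Delta)$ then acts as a polynomial in $\Delta$, so $\tau_n(\cR)=M_k(\C)$.

Apply Lemma~\ref{lem-weyl}(1) to a finite set of generators of $\cR$. Irreducibility shows that consecutive eigenvalues of $\tau_n(\Delta)$ differ by $O(|\omega_n|)$. As $\tau_\cU\neq0$, the least eigenvalue is bounded along $\cU$, and hence so are all of them. By Lemma~\ref{lem-weyl}(3), $\tau_\infty(T)=\lim_\cU\tau_n(T)$ exists for all $T\in\cR$.

Now $\tau_\cU$ is a $k$-dimensional representation of $D_\infty(u)$. It therefore has the form $\bigoplus_{j=1}^l\kappa_j^{\xi_j}$, with the $\xi_j$ in distinct orbits. Multiplying by a cut-off $\chi(\Delta)$ shows that $\tau_\infty(T)=\bigoplus_j\kappa_j(T(\xi_j))$.

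\emph{Step 2: passage to a formal arc.} Let $\Omega$ be the affine variety of invariant complex alternating forms whose Moyal product is commutative on $\cI$. The algebra $\cR\otimes\C[\Omega]$, with the Moyal product, is finitely generated. Hence the pairs consisting of $\omega\in\Omega$ and a unital homomorphism $(\cR,*_\omega)\to M_k(\C)$ form an affine variety. The surjective homomorphisms form a Zariski-open subset, whose closure contains $(0,\tau_\infty)$ by Step~1.

There is therefore a $\C[[t]]$-valued point with special point $(0,\tau_\infty)$ and generic point in this open set. Indeed, if the constant arc does not suffice, normalise a curve through $(0,\tau_\infty)$ which meets the open set. We obtain a Moyal product
\[
T*T'=TT'+\sum_{s\geq1}t^sC_s(T,T')
\]
on $\cR[[t]]$ which is commutative on $\cI[[t]]$, where $C_s$ is bidifferential of order at most $s$ in each variable. We also obtain a $\C[[t]]$-linear homomorphism
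\[
\tau:(\cR[[t]],*)\to M_k(\C[[t]])
\]
which reduces to $\tau_\infty$ and whose image spans $M_k(\C((t)))$.

\emph{Step 3: completion.} Let $J\subset\cI$ be the ideal of invariants vanishing at $\xi_1,\dots,\xi_l$. We claim that $\tau(J^a\cR)$ has $t$-adic order at least $a/2$. For $f\in J$ and $T\in J^{a-1}\cR$ we have
\[
\tau(fT)=\tau(f)\tau(T)-\sum_{s\geq1}t^s\tau(C_s(f,T)).
\]
Here $t$ divides $\tau(f)$. Also $C_s(f,T)\in J^{\max(a-1-s,0)}\cR$, by the Leibniz rule and averaging over $L$. The claim follows by induction on $a$. Thus $*$ and $\tau$ extend continuously to $\hat\cR[[t]]$, where $\hat\cR$ is the $J$-adic completion.

The algebra $\hat\cR$ is a product of $l$ algebras, and $\tau_\infty$ is non-zero on each. As in Lemma~\ref{lem-PI}, the corresponding central idempotents lift to central idempotents of $\hat\cR[[t]]$. Their images under $\tau$ must be scalars, so $l=1$. Write $\xi=\xi_1$ and $\kappa=\kappa_1$.

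The complexified orbit of the real point $\xi$ is closed \cite{Bir}, with stabiliser the complexification of $L_\xi$. By Luna's slice theorem \cite{Lu}, restriction to $\xi+W'$ induces isomorphisms, for the pointwise products,
\[
\hat\cI\cong\C[[W']]^{L_\xi},\qquad\hat\cR\cong(\End\cH_u\otimes\C[[W']])^{L_\xi}.
\]
Regard $p$ as a constant series, and lift it to an idempotent $e\in\hat\cR[[t]]$.

At a dense set of points of $W'$, the stability subgroup is conjugate to $H$. At each such point the polynomial elements of $p\hat\cR p$ take values in a copy of $\End_H(p\cH_u)$, which is a product of matrix algebras of size at most $m$. Hence $p\hat\cR p$ satisfies $s_{2m}=0$.

\emph{Step 4: the identity survives deformation.} Let $F$ be the fraction field of the domain $\hat\cI$. The torsion-free module $\hat\cR$ embeds in the finite-dimensional $F$-algebra $\cR_F=F\otimes_{\hat\cI}\hat\cR$. For $0\neq T\in\hat\cR$, the term of lowest order shows that $\tr(T^*T)\neq0$, so $T^*T$ is not nilpotent. Thus $\cR_F$ has no non-zero nilpotent ideal, and is semisimple.

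Polydifferential operators extend uniquely to localisations. So $*$ extends to an associative product on $\Lambda=\cR_F[[t]]$ for which $F[[t]]$ is a commutative subalgebra. As a left module over this subalgebra, $\Lambda$ is free of finite rank. Right multiplication then shows that $\Lambda$ satisfies a standard identity.

The reduction of $e*\Lambda*e$ is $p\cR_Fp$, which is semisimple and satisfies $s_{2m}=0$. By Lemma~\ref{lem-PI} the same identity holds in $e*\Lambda*e$, and hence in $e*\hat\cR[[t]]*e$. The image of this last algebra under $\tau$ spans a full matrix algebra over $\C((t))$ of size $\rank\tau(e)=\rank\kappa(p)$. Therefore $\rank\kappa(p)\leq m$.
\end{proof}

In the next proof the forms $\omega_n$ may tend to zero at different rates in different directions. For this reason we rescale by the size of the commutators of invariants, which can be much smaller than $|\omega_n|$.

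\begin{prop}\label{prop-noncomm}
Suppose that $(\cI,*_n)$ is noncommutative for every $n$. Then for every $\xi\in W$ the character $\varepsilon_\xi:b\mapsto b_\infty(\xi)$ of $D^L$ has infinite upper multiplicity.
\end{prop}

\begin{proof}
Choose real homogeneous generators $f_1=\Delta,f_2,\dots,f_l$ of $\cI$. Their $*_n$-commutators lie in a fixed finite-dimensional space, on which we choose a norm. Put $\delta_n=\max_{i,j}\|[f_i,f_j]_{*_n}\|$, so that $0<\delta_n\to0$. Passing to a subsequence replaces $D^L$ by a quotient and cannot increase upper multiplicities. So we may assume that the limits
\[
c_{ij}=\lim_n\delta_n^{-1}[f_i,f_j]_{*_n}
\]
exist. Fix $i,j$ with $c_{ij}\neq0$. By the definition of $M_U$, the set of $\xi$ with $M_U(\varepsilon_\xi)<\infty$ is open. We shall show that the polynomial $c_{ij}$ vanishes on this set, which must then be empty.

Let $M_U(\varepsilon_\xi)<\infty$. As the field is continuous, the irreducible representations of the $D_n^L$ with $n<\infty$ are dense in $(D^L)^\wedge$. By Lemma~\ref{lem-ultra}(2), after passing to a subsequence there are $\sigma_n\in(D_n^L)^\wedge$ such that $\sigma_\cU$ contains $\varepsilon_\xi$. Let $\Sigma\subset W/L$ be the support of $\sigma_\cU$ as a representation of $D_\infty^L=C_0(W/L)$.

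The orbit of $\xi$ is isolated in $\Sigma$. Otherwise, disjoint small open sets meeting $\Sigma$ would provide arbitrarily many orthonormal vectors with states in any given neighbourhood of $\varepsilon_\xi$. Lifting these to the $\sigma_n$ would give $M_U(\varepsilon_\xi)=\infty$.

Choose $k$ with $2k>\max_a\deg f_a$, and for $\gamma>0$ set
\[
h=(\Delta-|\xi|^2)^{2k}+\sum_a(f_a-f_a(\xi))^2+\gamma f_i.
\]
The polynomial $h-\gamma f_i$ is non-negative, vanishes only on $L\cdot\xi$, and dominates $f_i$ at infinity. So we can fix $\gamma$ small enough that $h>h(\xi)$ on the closed set $\Sigma\setminus\{L\cdot\xi\}$. Define $h_n$ by the same formula using $*_n$. As operators,
\[
h_n=(1+\Delta)^{2k}+g_n,
\]
where the polynomials $g_n$ have degree at most $4k-2$ and bounded coefficients.

In the representation $\sigma_n$, let $P_n$ be the spectral projection of $\Delta$ for $[0,n/\delta_n]$. Let $\lambda_n$ be the least eigenvalue of the compression of $h_n$ to its finite-dimensional range, with unit eigenvector $\eta_n$. A unit vector of $\sigma_\cU$ with state $\varepsilon_\xi$ can be represented by vectors with bounded $\Delta$-spectrum. Testing on these gives $\lim_\cU\lambda_n\leq h(\xi)$.

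Write $g_n$ as a sum of $*_n$-products of two polynomials of degree at most $2k-1$. Lemma~\ref{lem-weyl}(2) then gives $h_n\geq(1+\Delta)^{2k}-c(1+\Delta)^{2k-1}$, so the $\lambda_n$ are also bounded below. From $(1+\Delta)^{2k}\eta_n=P_n(\lambda_n-g_n)\eta_n$ and the same lemma we obtain, for almost all $n$,
\[
\|(1+\Delta)^{s}\eta_n\|\leq c_s\|(1+\Delta)^{s-1}\eta_n\|\leq c_s\|(1+\Delta)^s\eta_n\|^{1-1/s}\qquad(s\geq2k).
\]
Thus all moments of $\Delta$ in the vectors $\eta_n$ are bounded along $\cU$.

It follows from Lemma~\ref{lem-weyl} that $(\eta_n)$ is a unit vector of $\sigma_\cU$, and that its spectral measure $\nu$ on $\Sigma$ satisfies
\[
\lim_\cU(p_n\eta_n\mid\eta_n)=\int p\,d\nu
\]
whenever $p_n\to p$ in $\cI$ with bounded degrees. In particular $\int h\,d\nu=\lim_\cU\lambda_n\leq h(\xi)$. So $\nu$ is the point mass at $L\cdot\xi$.

Finally,
\[
\|(h_n-\lambda_n)\eta_n\|=\|(1-P_n)h_n\eta_n\|\leq\frac{\delta_n}{n}\|\Delta h_n\eta_n\|,
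\]
and therefore $\delta_n^{-1}([h_n,f_j]\eta_n\mid\eta_n)\to0$ along $\cU$. By the Leibniz rule, $\delta_n^{-1}[h_n,f_j]$ converges to
\[
2k(\Delta-|\xi|^2)^{2k-1}c_{1j}+2\sum_a(f_a-f_a(\xi))c_{aj}+\gamma c_{ij}.
\]
Evaluating at $\xi$ gives $\gamma c_{ij}(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write $\rho=\rho(\ell,V)$.

\begin{claimA*}
We may assume that $\omega_z=0$ and $E=E^0$.
\end{claimA*}

Over $U$, the decomposition $E=E^0\oplus(E^0)^\perp$ is orthogonal for $\omega$, and $\omega$ is non-degenerate on the second summand. The Fock spaces of this summand form a $G$-Hilbert bundle $\cF$. The Stone--von Neumann theorem gives an equivariant isomorphism
\[
A|_U\cong C^*(E^0,\omega)\otimes_{C_0(U)}\mathcal K(\cF).
\]
So tensoring with $\cF$ is a Morita equivalence between $C^*(E^0,\omega)\rtimes G$ and the ideal $A|_U\rtimes G$ of $A\rtimes G$. It matches the two representations labelled by $(\ell,V)$, and Claim~A follows.

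Choose a representation $u$ of $G$ and a projection $p\in\End_{S_\ell}(\cH_u)$ with range equivalent to $\bar V$. Then $\rho_u$ is the surjection $T\mapsto T_z(\ell)$ onto $\End_{S_\ell}(\cH_u)$, followed by the irreducible representation in which $p$ has rank one. Put $W=E_z$.

\begin{claimB*}
Let $x_n\to z$ with $x_n\in X_0$. After passing to a subsequence and translating by elements of $G$ tending to the identity, the $x_n$ have a common stability subgroup $L\subset S_z$. Restriction of sections then defines a homomorphism $\Phi:A(u)\to D(u)$ into a local model, and every sequence $(\tau_n)$ in $D(u)^\wedge$ satisfies
\begin{equation}\label{eq-pull}
[\tau_\cU\circ\Phi:\rho_u]\leq M_U(\rho).
\end{equation}
\end{claimB*}

As in \cite{AaH}, we may assume that $S_{x_n}=g_nL'g_n^{-1}$ with $g_n\to g$, and we replace $x_n$ by $gg_n^{-1}\cdot x_n$. Averaging a local trivialisation over $L=gL'g^{-1}$ identifies $E_{x_n}$ with $W$, equivariantly, for large $n$. The forms become $L$-invariant forms $\omega_n\to0$, and this defines $D$ and $\Phi$.

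For finite $n$ the map $A(u)\to D_n(u)$ is onto. So the irreducible representations of these fibres, which are dense in $D(u)^\wedge$, stay irreducible on $A(u)$. Lemma~\ref{lem-ultra} now gives \eqref{eq-pull}, and Claim~B is proved. Since $L_\ell\subset S_\ell$, we also have
\begin{equation}\label{eq-kappa}
[\kappa^\ell\circ\Phi:\rho_u]=\rank\kappa(p)
\end{equation}
for every representation $\kappa$ of $\End_{L_\ell}(\cH_u)$.

\medskip

Suppose that (C) fails. Apply Claim~B to a sequence of points at which the invariants do not commute. Choose an irreducible $\kappa$ with $\kappa(p)\neq0$. The restriction of $\kappa^\ell$ to $D^L$ is a multiple of $\varepsilon_\ell$. By Proposition~\ref{prop-noncomm} and Theorem~\ref{thm-general}(2), $M_U(\kappa^\ell)=\infty$. Hence there are representations $\tau_\cU$ containing $\kappa^\ell$ arbitrarily often, and \eqref{eq-pull} and \eqref{eq-kappa} give $M_U(\rho)=\infty$.

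\medskip

Suppose now that (C) holds. Let $\xi_n\in E_{x_n}$, with $x_n\in X_0$, $\xi_n\to\ell$ and $S_{\xi_n}\to H$, and let $R$ occur in $V|_H$. The changes made in Claim~B affect neither limit. So we may regard the $\xi_n$ as points of $W$ with $L_{\xi_n}\to H$.

Let $\kappa$ be the representation of $\End_{L_\ell}(\cH_u)$ on $(\cH_u\otimes\cH_R)^H$. By the proof of Corollary~\ref{cor-classical}, $\End_H(\cH_u)$ is the ultraproduct of the algebras $\End_{L_{\xi_n}}(\cH_u)$. Hence $\kappa^\ell$ is an ultraproduct of irreducible representations of $D_\infty(u)$ supported at the $\xi_n$. By \eqref{eq-pull} and \eqref{eq-kappa},
\[
M_U(\rho)\geq\rank\kappa(p)=[V|_H:R].
\]

For the reverse inequality, let $m\leq M_U(\rho)$ be a positive integer. Since the field is continuous, the irreducible representations of $A(u)$ over points of $X_0$ are dense. Lemma~\ref{lem-ultra} gives a sequence of them such that the ultraproduct of every subsequence contains $\rho_u$ at least $m$ times. The underlying orbits converge to $G\cdot z$, because $C_0(X/G)$ acts by central multipliers. By Claim~B we may take these representations to be $\tau_n\circ\Phi$ with $\tau_n\in D_n(u)^\wedge$, where each $(\cI,*_n)$ is commutative.

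Proposition~\ref{prop-comm} gives $\tau_\cU\simeq\kappa^\xi$. Since $\tau_\cU\circ\Phi$ contains $\rho_u$, we have $\xi\in S_z\cdot\ell$. Translating $(\ell,V)$ by an element of $S_z$ changes neither side of \eqref{eq-main}, so we may assume that $\xi=\ell$. With $H$ as in that proposition, \eqref{eq-kappa} gives
\[
m\leq\rank\kappa(p)\leq\max_{R\in\hat H}\,[V|_H:R].
\]
Choose $v\in W'$ with stability subgroup $H$ in $L_\ell$. By the slice theorem for compact groups \cite{Bre}, the point $\ell+v/n$ of $E_{x_n}$ has stability subgroup $H$ for large $n$. So $H$ is one of the subgroups in \eqref{eq-main}, and the proof is complete.
\end{proof}

Corollary~\ref{cor-classical} needs no hypothesis on orbit types, but Theorem~\ref{thm-main} does.

\begin{example}\label{ex-hyp}
Let $G=\mathrm U(2)$, and let $L_n$ be the group of diagonal matrices whose diagonal entries are $n$th roots of unity. Let $X$ be the one-point compactification of $\bigsqcup_nG/L_n$, with $z$ the point at infinity. Take $E=X\times\C^2$. Let $\omega$ be $1/n$ times the standard symplectic form over $G/L_n$, and let $\omega_z=0$.

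The irreducible representations of $A^G$ over $G/L_n$ act on the $L_n$-isotypic subspaces of Fock space. These are indexed by $0\leq j_1,j_2<n$, and on each of them $\Delta$ has the eigenvalues
\[
2r+\frac{2(j_1+j_2+1)}{n}\quad\text{with multiplicity }r+1\qquad(r=0,1,2,\dots).
\]
The fibre of $A^G$ at $z$ consists of functions of $\Delta$. By Lemma~\ref{lem-ultra}(1), for the trivial representation $1$ of $S_\ell$,
\[
M_U\big(\rho(\ell,1)\big)=\lfloor|\ell|^2/2\rfloor+1.
\]
For $|\ell|^2\geq2$ this is finite and exceeds $\dim V=1$, so neither alternative of Theorem~\ref{thm-main} holds.
\end{example}

\section{Extension to two-step nilpotent motion groups}\label{sec-nil}

Let $N$ be a simply connected nilpotent Lie group of step at most two, and $G$ a compact group of automorphisms of $N$. Choose an invariant inner product on the Lie algebra $\mathfrak n$, and write $\mathfrak n=\mathfrak z\oplus W$ orthogonally, with $\mathfrak z=[\mathfrak n,\mathfrak n]$. The Fourier transform in $\mathfrak z$ identifies $C^*(N)$ with $C^*(E,\omega)$, where
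\[
X=\mathfrak z^*,\qquad E=X\times W,\qquad\omega_x(v,w)=x([v,w]).
\]
Being a linear $G$-space, $X$ has finite orbit type, and we take $X_0=X$. Identify $E$ with $\mathfrak n^*$. Each coadjoint orbit of $N$ contains exactly one point $\ell$ lying in the radical of its fibre, and $S_\ell$ is the stability subgroup of that orbit. In this setting the subgroup in \eqref{eq-main} can be named, and it does not depend on $V$.

\begin{cor}\label{cor-nil}
Let $\rho(\ell,V)$ be an irreducible representation of $N\rtimes G$, and let $z=\ell|_{\mathfrak z}$. Let $H$ be a principal stability subgroup for the linear action of $S_\ell$ on
\[
\mathfrak n^*/(\mathfrak n\cdot\ell+\mathfrak g\cdot\ell).
\]
Then $M_U(\rho(\ell,V))=\max_{R\in\hat H}\,[V|_H:R]$ if \textup{(C)} holds at $z$, and $M_U(\rho(\ell,V))=\infty$ otherwise.
\end{cor}

\begin{proof}
The bundle $E^0$ is a smooth invariant submanifold of $\mathfrak n^*$. Its tangent space at $\ell$ is complementary to $\mathfrak n\cdot\ell=(\rad\omega_z)^\perp\subset W$. So the displayed quotient is the slice representation of $E^0$ at $\ell$. By the slice and principal orbit theorems \cite{Bre}, $H$ is one of the subgroups in \eqref{eq-main}, and each of the others contains an $S_\ell$-conjugate of $H$. Restricting to a smaller subgroup cannot lower the largest multiplicity. Now apply Theorem~\ref{thm-main}.
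\end{proof}

\begin{example}\label{ex-free}
Let $N$ be the free two-step nilpotent group on $\R^n$ and $G=\SO(n)$, so that $X=\mathfrak{so}(n)$. Let $z\in X$ have rank $2j$. For $x$ near $z$, the group $S_x$ contains a maximal torus of $\SO(E^0_x)$. The invariants of this torus are generated by the squared norms on mutually orthogonal $x$-invariant planes and at most one central linear function. These commute, so (C) holds.

For generic $x$ the group $S_x$ is a maximal torus of $G$. The stability subgroup of a generic vector of $E^0_x$ is then the $j$-dimensional subtorus acting trivially on $E_x^0$. Hence $H$ is a maximal torus of the centraliser of $z$ in $\SO((\ker z)^\perp)$. For every $\ell\in\ker z$ and every $V\in\hat S_\ell$, the number $M_U(\rho(\ell,V))$ is the largest dimension of an $H$-weight space in $V$.

For instance, let $n=6$ and $j=1$, and let $\ell$ be the zero vector of $E_z$. Then $S_\ell=\SO(2)\times\SO(4)$ and $H=\SO(2)$. If $V$ is the standard representation of $\SO(4)$ on $\C^4$, then $M_U(\rho(\ell,V))=4$. The principal stability subgroup for the action of $G$ on $\hat N$ is a maximal torus of $\SO(6)$, and on this torus $V$ is multiplicity free. So using that subgroup in \eqref{eq-AaH} would give the incorrect value $1$.
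\end{example}

\begin{remark}
Theorem~\ref{thm-general} applies to nilpotent groups of any step, but the dichotomy of Corollary~\ref{cor-nil} does not extend to all of them. For trivial $G$ it allows only the values $1$ and $\infty$, whereas every positive integer is an upper multiplicity for some threadlike nilpotent group \cite{AKLSS}.
\end{remark}

\end{document}
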